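# Continuous eigenvalues come from the stable space: a proof by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud, Durand and Maass proved that every continuous eigenvalue of a minimal Cantor system comes from the stable space of the incidence matrices of any Bratteli–Vershik representation. We prove this directly from the definitions, by adding up the increments of the principal argument of the eigenfunction along one tower. The same function gives a short proof, with explicit bounds, of their summability theorem and of the Durand–Frank–Maass criterion. We also show that, without the usual normalization of the order, convergence in the main theorem can be arbitrarily slow.

## 1. Introduction

### Setting

Consider an ordered Bratteli diagram with finite vertex sets $V_0=\{\text{root}\},V_1,V_2,\dots$. Let $M(n)_{lk}$ be the number of edges from $k\in V_{n-1}$ to $l\in V_n$, and put
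$$P(n,m)=M(n)\cdots M(m+1),\qquad P(m,m)=I .$$
Let $h_k(n)$ be the number of paths from the root to $k\in V_n$, and let $H(n)=(h_k(n))_k=P(n,1)H(1)$.

The edges entering each vertex are linearly ordered. Two paths from the root to the same vertex are compared at the last edge where they differ. We assume that the diagram is *properly ordered*: exactly one infinite path $x_{\min}$ consists of minimal edges, and exactly one infinite path $x_{\max}$ consists of maximal edges.

The Vershik map $T$ acts on the space $X$ of infinite paths. It replaces the shortest non-maximal initial segment of a path by its successor, and it sends $x_{\max}$ to $x_{\min}$. We assume that $(X,T)$ is a minimal Cantor system. Every minimal Cantor system has such a representation [HPS].

For real $\alpha$, the number $e^{2\pi i\alpha}$ is a *continuous eigenvalue* if $f\circ T=e^{2\pi i\alpha}f$ for some nonzero continuous $f:X\to\mathbb C$. We write $\|\cdot\|$ for the maximum norm and $\|\cdot\|_{\mathbb Z}$ for the distance to the nearest integer or integer vector.

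The main result of [BDM] is the following. The sets $V_n$ need not have bounded size.

**Theorem 1** ([BDM, Theorem 5]). *If $e^{2\pi i\alpha}$ is a continuous eigenvalue of $(X,T)$, then there are $m\ge1$, $v\in\mathbb R^{V_m}$ and $w\in\mathbb Z^{V_m}$ such that*
$$\alpha H(m)=v+w\qquad\text{and}\qquad \|P(n,m)v\|\to0\quad(n\to\infty).$$

### Previous proofs

Write $\alpha H(n)=v(n)+w(n)$, where $w(n)$ is a nearest integer vector. It is easy to see that $\|v(n)\|\to0$. The difficulty is to show that the roundings are compatible, that is, $M(n+1)v(n)=v(n+1)$ for large $n$.

When only finitely many matrices occur, this is immediate, as observed by Cortez, Durand, Host and Maass [CDHM, Lemma 12]. For arbitrary matrices, the proof in [BDM] has three ingredients:

1. the criterion of [BDM05] that $e^{2\pi i\alpha r_n}$ converges uniformly, where $r_n$ is the entrance time to the base of level $n$;
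2. an expansion of $r_n$ in terms of suffix vectors;
3. an induction along the ordered edges entering each vertex, which shows that the partial sums of the rounding errors stay small.

The later papers [CDP] and [DFM] quote Theorem 1 and build on it. Berthé, Cecchi-Bernales and Espinoza [BCE] extend the eigenvalue criterion of [DFM] to non-proper $S$-adic representations. They approximate the eigenfunction on the tower bases by a sequence of correction vectors.

There is also a cohomological route. Ormes [O] showed that $\alpha$ differs from a continuous integer-valued function by a real coboundary. Giordano, Handelman and Hosseini [GHH] prove and sharpen this by patching local logarithms of $f$ into a global one, using total disconnectedness. One can deduce Theorem 1 from their result: pass to a level at which the integer-valued function is constant on every floor, and sum it over the towers.

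### What is new

**The proof of Theorem 1 (Section 2).** We use the principal argument of $f$ on a single base. Each coordinate of $P(n,m)v$ is then exactly the difference of two values of this function, at points close to $x_{\min}$. None of ingredients 1–3 is used, and there are no roundings to reconcile. Nor do we need a global logarithm, an integer cocycle, or the fact that the towers generate the topology.

Taking a real logarithm of $f$ is an idea from [O, GHH], and comparing $f$ at the two ends of a return is classical (see [H]). The simplification comes from restricting the logarithm to a set on which it oscillates by less than $1/2$. Its increments are then determined by the elapsed time alone.

**A telescoping inequality (Section 3).** It yields the companion summability theorem [BDM, Theorem 3] and the criterion of [DFM, Theorem 2]. The proofs in those papers split the series by sign and by residue class of the level, and construct two special infinite paths for each piece. We replace this by a comparison of two diameters.

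**Sharpness (Section 4).** In the generality of Theorem 1, there is no rate of convergence.

To my knowledge, these two arguments and the sharpness result are new. Sections 2 and 3 rely on no cited result.

## 2. Proof of the main theorem

Let $B_k(n)$ be the cylinder of the minimal path from the root to $k\in V_n$, and let $B(n)=\bigcup_kB_k(n)$. The sets $T^jB_k(n)$, $0\le j<h_k(n)$, are the cylinders of all the paths from the root to $k$, in increasing order. They are called the *floors* of the *tower* $k$. We use three immediate consequences of the definitions.

* **(F1)** The compact sets $B(n)$ decrease to $\{x_{\min}\}$. Hence they eventually lie in any given neighbourhood of $x_{\min}$.
* **(F2)** Each point of $B_k(n)$ first returns to $B(n)$ at time $h_k(n)$. Indeed, if the first $n$ edges of $y$ are maximal, then those of $Ty$ are minimal.
* **(F3)** For $n\ge m$, exactly $P(n,m)_{lk}$ floors of the tower $l\in V_n$ lie in $B_k(m)$, and the others miss it. Indeed, these floors correspond to the paths from $k$ to $l$.

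**Proof of Theorem 1.** Let $f$ be a continuous eigenfunction. By minimality $|f|$ is constant, so we may assume that $|f|=1$ and $f(x_{\min})=1$. By (F1), choose $m$ such that $\operatorname{Re}f>0$ on $B(m)$. On this set write
$$f=e^{2\pi ig},\qquad g:B(m)\to\left(-\tfrac14,\tfrac14\right)\ \text{continuous}.$$

For $x\in B_k(m)$, the number
$$v_k:=g\big(T^{h_k(m)}x\big)-g(x)\tag{1}$$
lies in $(-\frac12,\frac12)$ and is congruent to $\alpha h_k(m)$ modulo $1$. These two properties determine it, so it does not depend on $x$. Moreover, $w:=\alpha H(m)-v$ is an integer vector.

Now let $n\ge m$ and $x\in B_l(n)$. Cut the orbit segment from $x$ to $T^{h_l(n)}x$ at its visits to $B(m)$. By (F3), exactly $P(n,m)_{lk}$ of the pieces start in $B_k(m)$. By (F2) and (1), the value of $g$ changes by $v_k$ across each of these. Adding the changes gives
$$\big(P(n,m)v\big)_l=g\big(T^{h_l(n)}x\big)-g(x).\tag{2}$$
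Both points on the right lie in $B(n)$. Therefore
$$\|P(n,m)v\|\le D_n:=\operatorname{diam}g(B(n)),$$
and $D_n\to0$ by (F1) and the continuity of $g$. $\qquad\blacksquare$

The right side of (2) lies in $(-\frac12,\frac12)$ and is congruent to $\alpha h_l(n)$ modulo $1$. So $P(n,m)v$ is the rounding error $v(n)$ for every $n\ge m$, and compatibility of the roundings follows as a by-product. In particular,
$$\|\alpha H(n)\|_{\mathbb Z}=\|P(n,m)v\|\qquad(n\ge m).\tag{3}$$

## 3. Summability

In this section only, we impose the two usual normalizations, as in [CDHM, CDP, DFM].

* **(P)** All entries of $M(n)$ are positive, for every $n\ge2$.
* **(C)** For every $n\geq 1$, the minimal edges from $V_n$ to $V_{n+1}$ have a common source $a_n$. Equivalently, $B(n+1)\subset B_{a_n}(n)$.

Let $J_n$ be the set of heights at which a tower of level $n+1$ meets $B(n)$:
$$J_n=\bigcup_{l\in V_{n+1}}\{\,0\le j<h_l(n+1):\ T^jB_l(n+1)\subset B(n)\,\}.$$

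**Theorem 2.** *Assume (P) and (C). Let $e^{2\pi i\alpha}$ be a continuous eigenvalue, and let $m$, $v$, $D_n$ be as in Section 2. Then for all $n\ge m$,*
$$\|P(n,m)v\|\le D_n-D_{n+2},\qquad \max_{j\in J_n}\|j\alpha\|_{\mathbb Z}\le D_n-D_{n+3}.\tag{4}$$
*Consequently,*
$$\sum_{n\ge m}\|\alpha H(n)\|_{\mathbb Z}<1,\qquad \sum_{n\ge m}\max_{j\in J_n}\|j\alpha\|_{\mathbb Z}<\tfrac32 .$$

**Proof.** Let $n\ge m$, and suppose that a nonempty set $A$ and its image $T^jA$ both lie in $B(n)$. As in (1), the function $g\circ T^j-g$ takes a single value $t$ on $A$, and $|t|=\|j\alpha\|_{\mathbb Z}$. So $g(T^jA)$ is the translate $g(A)+t$. Since $g(B(n))$ contains both $g(A)$ and this translate,
$$\|j\alpha\|_{\mathbb Z}+\operatorname{diam}g(A)\le D_n.\tag{5}$$

By (C), the set $B(n+2)$ lies in the base of a single tower of level $n+1$. By (P) and (F3), that tower has a floor in each $B_k(n)$. Hence $g(B_k(n))$ contains a translate of $g(B(n+2))$, and
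$$\operatorname{diam}g(B_k(n))\ge D_{n+2}\qquad(n\ge m,\ k\in V_n).\tag{6}$$

Apply (5) with $A=B_k(n)$ and $j=h_k(n)$. With (3) and (6), this gives the first inequality in (4).

For $j\in J_n$, choose $l$ with $T^jB_l(n+1)\subset B(n)$ and apply (5) with $A=B_l(n+1)$. With (6) at level $n+1$, this gives the second inequality.

Both bounds telescope, and $0\le D_n<\frac12$. This proves the bounds on the sums. $\qquad\blacksquare$

**Corollary 3** ([DFM, Theorem 2, (1)⇔(2)]). *Under (P) and (C), the number $e^{2\pi i\alpha}$ is a continuous eigenvalue if and only if $\sum_n\max_{j\in J_n}\|j\alpha\|_{\mathbb Z}<\infty$.*

**Proof.** Necessity is Theorem 2. For sufficiency we recall the standard argument, as in [CDHM].

Put $r_n=j$ on each floor $T^jB_k(n)$, and let $f_n=e^{2\pi i\alpha r_n}$. The difference $r_{n+1}-r_n$ takes its values in $J_n$. So the continuous functions $f_n$ converge uniformly to a continuous function $f$ of modulus $1$.

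We have $f_n(Tx)=e^{2\pi i\alpha}f_n(x)$ whenever $Tx\notin B(n)$. By (F1), it follows that $f(Tx)=e^{2\pi i\alpha}f(x)$ for $x\ne x_{\max}$. The identity extends to $x_{\max}$ by continuity, because $X$ has no isolated point. $\qquad\blacksquare$

**Conventions.** In [DFM], condition (C) is imposed on the maximal edges. To pass to that convention, reverse all the edge orders. This preserves the matrices and replaces $T$ by $T^{-1}$, which has the same continuous eigenvalues (replace $f$ by $\bar f$). The set $J_n$ then becomes the set of numbers written $\langle s_n(x),h_n\rangle$ in [DFM].

## 4. Without (C) there is no rate

Condition (C) is not listed explicitly in the arXiv text of [BDM]. It is among the hypotheses when the summability theorem is restated in [CDP] and [DFM]. The next result shows that it cannot simply be omitted. It applies, for example, to every Sturmian subshift.

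**Proposition 4.** *Let $(X,T)$ be a minimal Cantor system with a continuous eigenvalue $e^{2\pi i\alpha}$, where $\alpha$ is irrational. Let $(\varepsilon_n)$ be a positive sequence tending to $0$. Then $(X,T)$ has a properly ordered representation such that $H(1)=(1,\dots,1)^T$, all entries of $M(n)$ are at least $2$ for $n\ge2$, and*
$$\|\alpha H(n)\|_{\mathbb Z}\ge\varepsilon_n\quad\text{for all large }n.$$

We use the construction of Herman, Putnam and Skau [HPS, Section 4], in the following form. Take a sequence of finite partitions of $X$ into the floors of clopen towers. Suppose that each partition refines the previous one, that the diameters of the floors tend to $0$, and that the bases decrease to one point. Then these are the towers of a properly ordered Bratteli–Vershik representation of $(X,T)$.

**Proof.** Fix a metric on $X$, a point $x_*$, and a continuous eigenfunction $f$ with $f(x_*)=1$. Define $\psi(x)=\|\theta\|_{\mathbb Z}$, where $f(x)=e^{2\pi i\theta}$. Then $\psi$ is continuous, $\psi(x_*)=0$, and
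$$|\psi(T^hx)-\psi(x)|\le\|h\alpha\|_{\mathbb Z}.\tag{7}$$

*Step 1: compact sets shrinking slowly to $x_*$.* Every open neighbourhood of $x_*$ contains a point $T^px_*$ with $p\ne0$, and $\psi(T^px_*)=\|p\alpha\|_{\mathbb Z}>0$. So the neighbourhood meets $\{\psi>0\}$ in a nonempty open set, which is uncountable. We can therefore choose $y_j\to x_*$ such that $x_*,y_1,y_2,\dots$ lie in distinct orbits and the numbers $t_j=\psi(y_j)$ satisfy $0<t_{j+1}<t_j/4$.

Choose a nondecreasing sequence $j(n)\to\infty$ so slowly that $\tau_n:=t_{j(n)}\ge2\varepsilon_n$ for all large $n$. Put
$$K_n=\{x_*\}\cup\{y_j:j\ge j(n)\}.$$
These compact sets decrease to $\{x_*\}$. Each meets every orbit at most once, and $T$ has no periodic point, so the sets $T^iK_n$, $i\in\mathbb Z$, are pairwise disjoint. On $K_n$, the function $\psi$ takes no value in $[\tau_n/4,3\tau_n/4]$.

*Step 2: the towers.* Start with $B(1)=X$ and towers of height $1$. Suppose that level $n-1$ has been built, with $K_{n-1}\subset B(n-1)$. By minimality and compactness, there is $L$ such that every orbit segment of length $L$ visits each $B_k(n-1)$ at least twice. By Step 1, a sufficiently small clopen neighbourhood $B(n)$ of $K_n$ has the following properties:

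* (i) $B(n)\subset B(n-1)$, and $B(n)$ lies within distance $1/n$ of $K_n$;
* (ii) all return times to $B(n)$ exceed $L$;
* (iii) on $B(n)$, the function $\psi$ takes no value in $[\tau_n/4,3\tau_n/4]$.

Split $B(n)$ into finitely many nonempty clopen sets $B_k(n)$, on each of which the first return time is a constant $h_k(n)$. Split finely enough that every floor has diameter less than $1/n$ and lies in one floor of level $n-1$.

By (i), the bases decrease to $\{x_*\}$, so we obtain a properly ordered representation. By (ii), all entries of $M(n)$ are at least $2$.

*Step 3: some return crosses the gap.* Fix $n\ge2$. The forward orbit of $x_*$ starts in $B(n)\cap\{\psi<\tau_n/4\}$. By minimality, it enters the open set $B(n)\cap\{\psi>3\tau_n/4\}$, which contains $y_{j(n)}$. By (iii), it therefore has two consecutive visits $x$ and $T^hx$ to $B(n)$ with
$$\psi(x)<\tau_n/4,\qquad \psi(T^hx)>3\tau_n/4 .$$
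The return time $h$ is a coordinate of $H(n)$. By (7), we get $\|\alpha H(n)\|_{\mathbb Z}>\tau_n/2$, which is at least $\varepsilon_n$ for large $n$. $\qquad\blacksquare$

For any decomposition as in Theorem 1, the vector $P(n,m)w$ is integral, so $\|P(n,m)v\|\ge\|\alpha H(n)\|_{\mathbb Z}$. Thus the convergence in Theorem 1 can be arbitrarily slow, even with positive matrices. Taking $\varepsilon_n=1/n$ shows that (P) alone does not imply summability.
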